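\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}\newcommand{\T}{\mathsf T}\newcommand{\fm}{\mathfrak m}
\newcommand{\sO}{\mathscr O}\newcommand{\sN}{\mathscr N}\newcommand{\sP}{\mathscr P}
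\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\res}{res}

\title[Universality for spectral characterization conditions]{On the universality of satisfaction frequencies for spectral characterization conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two sufficient conditions for spectral characterization require square-freeness, either of the determinant of the walk matrix or of the discriminant. Lvov and Van Werde computed their frequencies in a profinite model and conjectured the same values for random symmetric $\{0,1\}$-matrices. We prove these conjectures at every prime, and jointly at every finite set of primes, for arbitrary balanced entry distributions. We also find the exceptional constant for the all-ones vector at the prime $2$. The main new tool is a geometric sieve on the Boolean cube. For all primes at once we obtain the conjectured upper bounds, and for the walk matrix we obtain the conjectured limit when the entries are drawn from larger ranges.
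\end{abstract}
\maketitle

\section{Introduction}
Since the work of Wang and Xu \cite{WX}, arithmetic conditions have been a standard way to certify that a graph is determined by spectral information. The best known of these ask that an integer attached to the adjacency matrix be square-free \cite{Wang,WY}. Xiang \cite{Xiang} recently proved that almost all graphs are determined by their generalized spectrum. That proof avoids square-freeness, and it leaves open how often the certificates apply.

Precise predictions were made by Lvov and Van Werde \cite{LVW}. They expressed two conditions on a symmetric integer matrix $\bM$ through the $\Z[x]$-module $\coker(\bM-x)$. Their main theorems give the limiting frequencies when $\bM$ is replaced by a Haar random symmetric matrix over the profinite completion of $\Z[x]$. In that model the maximal ideals of $\Z[x]$ contribute independently by construction. For matrices with integer entries, the formulas were left as conjectures, even at a single prime.

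The present paper proves the formulas for integer matrices at any finite set of primes. The results are stated in Section \ref{sec:results}. Section \ref{sec:infinite} explains what we can and cannot prove for all primes simultaneously, and Section \ref{sec:approach} describes the method.

\subsection{Limiting satisfaction frequencies}\label{sec:results}
Fix a finite set of primes $\sP$ and some $0<\varepsilon\le1/2$.

\begin{definition}
A random integer is \emph{$\varepsilon$-balanced at $p$} if it lies in each residue class modulo $p$ with probability at most $1-\varepsilon$. A random symmetric matrix $\bM\in\Z^{n\times n}$ is \emph{balanced} if its entries $\bM_{ij}$ with $i\le j$ are independent, those with $i<j$ are $\varepsilon$-balanced at every $p\in\sP$, and, in case $2\in\sP$, the diagonal entries are $\varepsilon$-balanced at $2$.
\end{definition}

The laws of the entries may differ from each other and may depend on $n$. Uniform symmetric $\{0,1\}$-matrices are balanced. If $2\notin\sP$, then so are adjacency matrices of uniform simple graphs. We abbreviate $Z_p:=\prod_{k\ge1}(1-p^{-2k})$ and write $\one$ for the all-ones vector.

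\subsubsection{Conditions based on the walk matrix}
The walk matrix of $\bM$ and $\zeta\in\Z^n$ is $\bW:=[\zeta,\bM\zeta,\dots,\bM^{n-1}\zeta]$. By Van Werde's variant of a theorem of Wang \cite{Wang}, if $\det\bW$ is square-free, then the polynomial $\det(x-\bM-t\zeta\zeta^\T)$ determines $(\bM,\zeta)$ up to signed permutation; see \cite[Section 1.1]{LVW}. Put
\[
w_p:=\Bigl(1-\frac1{p^2}-\frac1{p^3}+\frac1{p^4}\Bigr)Z_p .
\]

\begin{theorem}\label{thm:walk}
For each $n$, let $\bM$ be balanced and let $\zeta\in\Z^n$ be a deterministic vector that is nonzero modulo every $p\in\sP$. If $2\notin\sP$, or if $\zeta\not\equiv\one\bmod 2$ for all $n$, then
\[
\lim_{n\to\infty}\PP\bigl(p^2\nmid\det\bW\text{ for all }p\in\sP\bigr)=\prod_{p\in\sP}w_p .
\]
If $2\in\sP$ and $\zeta\equiv\one\bmod2$ for all $n$, then the same holds with $w_2=0.4733\ldots$ replaced by $\frac58Z_2=0.4303\ldots$.
\end{theorem}

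Simulations in \cite[Section 5]{LVW} suggested that the all-ones vector at $p=2$ is the only exception. They gave values of $0.430$ and $0.431$ in that case, for which no formula was proposed.

\subsubsection{Conditions based on the discriminant}
Let $\Delta_\bM$ be the discriminant of the characteristic polynomial $\varphi_\bM$. Wang and Yu \cite{WY} showed that if $\Delta_\bM$ is odd and square-free, then the only rational orthogonal matrices that conjugate $\bM$ to an integer matrix are signed permutations. Put
\[
d_{p,1}:=\Bigl(1-\frac1p\Bigr)Z_p,\qquad d_{p,2}:=\Bigl(1-\frac{3p-1}{p^2(p+1)}\Bigr)Z_p .
\]

\begin{theorem}\label{thm:disc}
Let $\bM$ be balanced. Choose $\nu_p\in\{1,2\}$ for each $p\in\sP$, with $\nu_2=1$. Then
\[
\lim_{n\to\infty}\PP\bigl(p^{\nu_p}\nmid\Delta_\bM\text{ for all }p\in\sP\bigr)=\prod_{p\in\sP}d_{p,\nu_p}.
\]
\end{theorem}

Nothing is lost by taking $\nu_2=1$, since an even discriminant is divisible by $4$.

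\subsection{On infinitely many primes}\label{sec:infinite}
The sequence of vectors in Theorem \ref{thm:walk} is arbitrary, so the convergence is uniform in $\zeta$. We may therefore condition on an independent random vector. Letting $\sP$ grow also gives the inequalities below.

\begin{corollary}\label{cor:main}
Let $\bM$ be a uniform symmetric $\{0,1\}$-matrix and let $\zeta\in\{0,1\}^n$ be uniform and independent of $\bM$. Then $\PP(p^2\nmid\det\bW)\to w_p$ and $\PP(p\nmid\Delta_\bM)\to d_{p,1}$ for every prime $p$, and $\PP(p^2\nmid\Delta_\bM)\to d_{p,2}$ for every odd prime $p$. Moreover,
\begin{align*}
\limsup_{n\to\infty}\PP(\det\bW\text{ is square-free})&\le\textstyle\prod_pw_p=0.2943\ldots,\\
\limsup_{n\to\infty}\PP(\Delta_\bM\text{ is odd and square-free})&\le\textstyle d_{2,1}\prod_{p>2}d_{p,2}=0.1686\ldots.
\end{align*}
\end{corollary}

This proves the three single-prime formulas conjectured in \cite[Section 1.1]{LVW}. It is also conjectured there that the two upper bounds are the limits. \emph{We do not prove the matching lower bounds for $\{0,1\}$-entries.} They would require control of square divisors at primes that grow with $n$. For the walk matrix we do obtain that control, unconditionally, when the entries have more room.

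\begin{theorem}\label{thm:global}
Let $H=H(n)\ge n^{20}$. Let $\bM$ be a uniform symmetric matrix with entries in $\{0,\dots,H-1\}$, and let $\zeta$ be independent and uniform on $\{0,\dots,T-1\}^n$. Then
\[
\lim_{n\to\infty}\lim_{T\to\infty}\PP(\det\bW\text{ is square-free})=\prod_pw_p .
\]
\end{theorem}

\subsection{Approach based on Schur complements and a sieve}\label{sec:approach}
A condition at one prime $p$ involves all maximal ideals $(p,\beta)$ of $\Z[x]$, and the degree of $\beta$ can be of order $n$. We separate bounded degrees from large ones.

\begin{enumerate}
\item Over a fixed finite quotient of $\Z[x]$, we find an invertible corner of $\bM-x$ of size $n-O(1)$ and show that its Schur complement is almost uniform. The profinite ensemble thus appears inside the integer matrix. For $\zeta=\one$ there is one extra identity modulo $2$, which accounts for the exceptional constant.
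\item A union bound over ideals of large degree is not available, as there are too many. Instead, we resample the last column of $\bM$ along a cube $\{0,1\}^k$. Each vertex defines a condition of codimension two, and one auxiliary polynomial of degree about $2^{k/2}$ vanishes on all $2^k$ of them. A degree count then shows that few vertices can fail at an ideal of large degree.
\end{enumerate}

For finitely many maximal ideals and matrices without symmetry, universality of the modules is due to Cheong and Yu \cite{CY} and, for walk matrices, to Van Werde \cite{VW}. For symmetric matrices, universality of the group $\coker(\bM)$ is due to Wood \cite{Wood}. Her separation of structured from unstructured vectors is the model for our Lemma \ref{lem:relation}. Decoupling and the study of the corank along corners go back to Costello, Tao, and Vu \cite{CTV}. Comparison with a uniform model by exposing rows was developed by Maples \cite{Maples}, Ferber, Jain, Sah, and Sawhney \cite{FJSS}, Shen \cite{Shen}, and Lvov \cite{Lvov}, and the first step belongs to that tradition.

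The closest result to the second step that we know is in \cite{Xiang}. There, Seidel switching excludes eigenvectors of large degree modulo odd primes that are \emph{both} isotropic and orthogonal to $\one$. We must exclude each property separately, also at $p=2$. Our Lemma \ref{lem:sieve} replaces the geometric sieve of Ekedahl \cite{Ekedahl} and Poonen \cite{Poonen}, which needs variables with a long range. The use of a polynomial vanishing on many varieties of codimension two is borrowed from incidence geometry; see Guth and Katz \cite{GK} and Ellenberg, Solymosi, and Zahl \cite{ESZ}.

\subsection{Outline}
Section \ref{sec:background} recalls what we use from \cite{LVW}, along with some elementary estimates. Section \ref{sec:equi} proves the character sum bounds needed for both steps, which are carried out in Sections \ref{sec:compare} and \ref{sec:large}. The three theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists what remains open.

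\section{Background and notation}\label{sec:background}
Throughout, $m\ge2$ is an integer whose prime factors lie in $\sP$, and $\psi(t):=\exp(2\pi it/m)$. Positive constants $c,C$ depend only on $m$ and $\varepsilon$ and may change from line to line. We always take $n$ sufficiently large. Scalars stand for multiples of the identity matrix.

\subsection{Modules and the profinite model}
Fix a monic lift $\beta\in\Z[x]$ of each monic irreducible polynomial over $\F_p$. The maximal ideal $\fm=(p,\beta)$ has \emph{degree} $\deg\beta$ and residue field $\F_q=\F_p(\lambda)$, where $\beta(\lambda)=0$. Consider a finitely generated $\Z[x]$-module $\sN$ with an element $\zeta$. Write $\sN_\fm$ for the completion at $\fm$ and $\langle\zeta\rangle$ for the submodule generated by $\zeta$. We need four properties at $\fm$:
\begin{itemize}
\item[(W0)] $\sN_\fm/\langle\zeta\rangle=0$;
\item[(W1)] $\sN_\fm/\langle\zeta\rangle\cong\F_q$;
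\item[(D0)] $\sN_\fm/p\sN_\fm$ is isomorphic to $0$ or $\F_q$;
\item[(D1)] $\sN_\fm/p\sN_\fm\cong\F_p[x]/(\beta^2)$ and $\sN_\fm/\beta\sN_\fm\cong\F_q$.
\end{itemize}
By Nakayama's lemma, each is unaffected if $\sN$ is replaced by $\sN/(p^2,\beta^4)\sN$. For $\sN=\coker(\bM-x)$, property (W0) says that $[\bM-\lambda,\zeta]$ has rank $n$ over $\F_q$, and (D0) says that $\beta^2\nmid\varphi_\bM$ modulo $p$.

\begin{proposition}[{\cite[Section 3]{LVW}}]\label{prop:rephrase}
Let $\bM\in\Z^{n\times n}$, $\zeta\in\Z^n$ and $\sN=\coker(\bM-x)$. Consider the maximal ideals containing a prime $p$.
\begin{enumerate}
\item We have $p^2\nmid\det\bW$ if and only if \textup{(W0)} holds at all of them, except possibly for one of degree one at which \textup{(W1)} holds.
\item We have $p\nmid\Delta_\bM$ if and only if \textup{(D0)} holds at all of them.
\item For odd $p$, we have $p^2\nmid\Delta_\bM$ if and only if \textup{(D0)} holds at all of them, except possibly for one of degree one at which \textup{(D1)} holds.
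\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Sections 4.3 and 4.4]{LVW}}]\label{prop:haar}
Let a symmetric $r\times r$ matrix $\bS$ and a vector $z$ be independent and Haar distributed over the completion of $\Z[x]$ at $\fm$. As $r\to\infty$, the probabilities that $(\coker\bS,z)$ satisfies \textup{(W0)}, \textup{(W1)}, \textup{(D0)} and \textup{(D1)} tend respectively to
\[
\pi_q,\qquad \frac{1-q^{-2}}{q^2}\,\pi_q,\qquad\pi_q,\qquad\frac{q-1}{q^2(q+1)}\,\pi_q ,
\]
where $\pi_q:=(1-q^{-2})\prod_{i\ge1}(1-q^{-2i-1})$. Further, $\prod_\beta\pi_{p^{\deg\beta}}=(1-1/p)Z_p$.
\end{proposition}

\subsection{Anticoncentration and decoupling}
A random vector $\xi$ is called $\varepsilon$-balanced if its coordinates are independent and $\varepsilon$-balanced at every prime dividing $m$. For such a vector, for $p\mid m$, and for elements $y_i$ of an $\F_p$-vector space that span a subspace of dimension $r$,
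\begin{equation}\label{eq:odlyzko}
\max_y\PP\Bigl(\sum_i\xi_iy_i=y\Bigr)\le(1-\varepsilon)^r .
\end{equation}
This is Odlyzko's bound, proved by conditioning on all coefficients outside a basis. If $\wt(w)$ is the number of nonzero coordinates of $w\in(\Z/m)^n$, then \cite[Lemma 4.2]{Wood} gives
\begin{equation}\label{eq:linear}
|\E\psi(w^\T\xi)|\le\exp(-\varepsilon\wt(w)/m^2).
\end{equation}

Let $\eta,\theta$ be independent random vectors. Write $\tilde\eta$ for the difference of two independent copies of $\eta$, and similarly $\tilde\theta$. Such differences are $\varepsilon$-balanced if the original vectors are. For $\Phi=\theta^\T\bX\eta+\Phi_1(\eta)+\Phi_2(\theta)$, two applications of Cauchy--Schwarz give the decoupling inequalities
\begin{equation}\label{eq:decouple}
|\E\psi(\Phi)|^4\le\E\psi(\tilde\theta^\T\bX\tilde\eta),\qquad\PP(\Phi=0)^4\le\PP(\tilde\theta^\T\bX\tilde\eta=0).
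\end{equation}
In the second, $\Phi$ may also take values in an extension of $\F_p$.

We often use Fourier inversion in the following form. If all nontrivial characters of a finite Abelian group $G$ have mean at most $\omega$ in absolute value under some law, then every point has mass within $\omega$ of $1/|G|$.

\subsection{Linear forms of the resolvent}\label{sec:resolvent}
The ring $(\Z/m)[x]$ is a product over the prime powers in $m$. We call $g$ \emph{monic} if it is monic in each factor, allowing different degrees and the value $1$. Inequalities between degrees are understood factor by factor.

Let $g$ be monic and $\sO:=(\Z/m)[x]/(g)$. Write $\res$ for the coefficient of $x^{-1}$ in a Laurent series in $1/x$. Every additive map $\sO\to\Z/m$ equals $\ell_h(f):=\res(hf/g)$ for a unique $h$ with $\deg h<\deg g$. Indeed, on monomials this pairing has an anti-triangular matrix with ones on the antidiagonal.

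Suppose that $\bA$ is a matrix over $\Z/m$ with $g(\bA)$ invertible. Then $\bR:=(\bA-x)^{-1}$ exists over $\sO$, and applying $\ell_h$ entrywise gives
\begin{equation}\label{eq:resolvent}
\bX_h:=\ell_h(\bR)=h(\bA)g(\bA)^{-1}.
\end{equation}
To see this, put $G(x,y):=(g(x)-g(y))/(x-y)$, so that $\bR=G(x,\bA)g(\bA)^{-1}$. Since $(x-y)G$ vanishes modulo $g(x)$ and $g(y)$, we have $\ell_h(G)\equiv h(y)\ell_1(G)=h(y)$ modulo $g(y)$. Both sides have degree less than $\deg g$, so they are equal.

\section{Equidistribution of linear and quadratic forms in the resolvent}\label{sec:equi}
In this section $\bA$ is a symmetric $n\times n$ matrix over $\Z/m$ with diagonal vector $\delta$, and $\zeta$ is a fixed vector that is nonzero modulo each prime dividing $m$. For a polynomial $f=\sum_jf_jx^j$ with vector coefficients $f_j\in(\Z/m)^n$, write $f[\bA]:=\sum_j\bA^jf_j$.

\subsection{Absence of short relations}
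\begin{lemma}\label{lem:relation}
Suppose that $\delta$ is deterministic and that the entries above the diagonal of $\bA$ form an $\varepsilon$-balanced vector. If $f\ne0$ is deterministic and $\deg f\le n^{1/5}$, then $\PP(f[\bA]=0)\le e^{-cn}$.
\end{lemma}
\begin{proof}
Choose a prime power in $m$ modulo which $f\ne0$, and divide $f$ by the largest power of that prime $p$ which divides it. This reduces the claim to $m=p$. Let $L:=\deg f$, where we may assume $L\ge1$.

If $f[\bA]=0$, then the vectors defined by $y_{L-1}=f_L$ and $y_{j-1}=\bA y_j+f_j$ satisfy $\bA y_0+f_0=0$. So there is a matrix $\bY=[y_0,\dots,y_{L-1}]$ with last column $f_L$ such that
\begin{equation}\label{eq:horner}
\bA\bY=[-f_0,\;y_0-f_1,\;\dots,\;y_{L-2}-f_{L-1}].
\end{equation}
We take a union bound over $\bY$. Fix $\bY$, with rows $Y_l\in\F_p^L$, and choose an integer $b=O(n^{1/5})$ with $\exp(-\varepsilon b/p^2)\le p^{-L}/n$.

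Let $E_1$ be the span of the rows. Remove rows forming a basis of $E_1$, let $E_2$ be the span of those remaining, and continue. The dimension drops at most $L$ times. Within $(L+1)b$ rounds we therefore remove $b$ consecutive bases of one space $E$, possibly zero. Stop there, and let $J$ index all removed rows. Then $|J|=O(n^{3/5})$, and $Y_l\in E$ for $l\notin J$.

Condition on all entries of $\bA$ except those between $J$ and its complement. For each $i\notin J$, equation \eqref{eq:horner} prescribes $\sum_{l\in J}\bA_{il}Y_l$, and these sums are independent. By \eqref{eq:linear} and Fourier inversion on $E$, the contribution of the $b$ bases takes each value with probability at most $(1+1/n)/|E|$. If $E\ne E_1$, the other terms must in addition sum into a prescribed coset of $E$, which has probability at most $1-\varepsilon$.

Given $(J,E)$, there are at most $p^{L|J|}|E|^{n-|J|}$ matrices $\bY$. If $E=E_1$, the last coordinate is a nonzero linear form on $E$ whose value on each row is prescribed. In that case $|E|$ can be replaced by $|E|/p\le(1-\varepsilon)|E|$ in the count. Finally, there are $e^{o(n)}$ pairs $(J,E)$, and $p^{L|J|}=e^{o(n)}$. Both cases thus contribute at most $e^{o(n)}(1-\varepsilon)^{n}$.
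\end{proof}

\begin{definition}
Let $\Sigma$ be the set of vectors that differ in at most $2\sqrt n$ coordinates from a linear combination of $\one,\delta,\zeta$. We call $\bA$ \emph{generic} modulo $m$ if $f[\bA]\ne0$ for every nonzero $f$ of degree at most $n^{1/5}$ with coefficients in $\Sigma$ and, in case $m$ is even, $\delta$ is not in the span of $\one$ and $\zeta$ modulo $2$.
\end{definition}

\begin{corollary}\label{cor:generic}
A balanced matrix is generic modulo $m$ with probability at least $1-e^{-cn}$.
\end{corollary}
\begin{proof}
Given $\delta$, there are $\exp(O(n^{7/10}\log n))$ choices for $f$, so Lemma \ref{lem:relation} applies with a union bound. The condition on $\delta$ fails with probability at most $4(1-\varepsilon)^n$.
\end{proof}

Call $w$ \emph{sparse} if $\wt(w)\le\sqrt n$. Let $G$ be monic with $\deg f<\deg G\le n^{1/5}$, and suppose that each coefficient of $f$ is sparse or a linear combination of $\one,\delta,\zeta$. For generic $\bA$ we then have
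\begin{equation}\label{eq:sparse}
G(\bA)w=f[\bA]\text{ with }w\text{ sparse}\quad\Longrightarrow\quad w=0\text{ and }f=0 .
\end{equation}
Indeed, genericity gives $G(x)w=f(x)$, and comparing leading coefficients gives $w=0$.

\subsection{Character sums}
For the rest of this section, $\bA$ is deterministic and generic. Let $g$ be monic of degree at most $n^{1/5}/2$ with $g(\bA)$ invertible. The polynomials $h,u$ have degree less than $\deg g$, and $\bX_h$ is as in \eqref{eq:resolvent}. Put $U:=\{1,\dots,\lfloor\sqrt n/2\rfloor\}$.

\begin{lemma}\label{lem:bilinear}
Let $\eta,\theta$ be independent, supported on $U$ and on its complement respectively, and $\varepsilon'$-balanced on those sets. If $h\ne0$, then $|\E\psi(\theta^\T\bX_h\eta)|\le2\exp(-c\varepsilon'\sqrt n)$.
\end{lemma}
\begin{proof}
We have $h(x)\eta=0$ with probability at most $(1-\varepsilon')^{|U|}$. Otherwise $\bX_h\eta$ is not sparse, by \eqref{eq:sparse} with $G=g$ and $f=h\eta$. It then has at least $\sqrt n/2$ nonzero coordinates outside $U$, and \eqref{eq:linear} applies to $\theta$.
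\end{proof}

Let $v$ be a vector with $g_1(\bA)v=0$ for some monic $g_1$ of degree at most $n^{1/5}/2$. We consider
\begin{equation}\label{eq:phase}
\Phi(\xi):=\xi^\T\bX_h\xi+\xi^\T(\bX_u\zeta+v).
\end{equation}
Call $(h,u)$ \emph{exceptional} if $m$ is even, $\zeta\equiv\one\bmod2$, and $(h,u)=\frac m2(\bar h,\bar u)$ with $\bar hg=\bar u^2\ne0$ in $\F_2[x]$.

\begin{lemma}\label{lem:linearphase}
If $2h=0$, then $\Phi(\xi)=w^\T\xi$ for some vector $w$. If this $w$ is sparse, then $v=0$ and $(h,u)$ is zero or exceptional.
\end{lemma}
\begin{proof}
For odd $m$ we have $h=0$, and we put $f:=u\zeta$. For even $m$, write $h=\frac m2\bar h$ and $\bar hg=h_0^2+xh_1^2$ in $\F_2[x]$, where $\deg h_i<\deg g$. Modulo $2$ we have $\bX_{\bar h}=\bX_{h_0}^2+\bX_{h_1}\bA\bX_{h_1}$, as well as $y^\T y=\one^\T y$ and $y^\T\bA y=\delta^\T y$ for all $y$. Hence
\[
\xi^\T\bX_{\bar h}\xi\equiv\xi^\T(\bX_{h_0}\one+\bX_{h_1}\delta)\pmod 2,
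\]
and we put $f:=\frac m2(h_0\one+h_1\delta)+u\zeta$. In both cases $\Phi(\xi)=w^\T\xi$ with $w=g(\bA)^{-1}f[\bA]+v$.

Suppose that $w$ is sparse. Since $(g_1g)(\bA)w=(g_1f)[\bA]$, it follows from \eqref{eq:sparse} that $w=0$ and $f=0$, so also $v=0$. For odd $m$ this gives $u=0$. For even $m$, the equation $2f=0$ gives $u=\frac m2\bar u$, and then $h_0\one+h_1\delta+\bar u\zeta=0$ over $\F_2$. Genericity forces $h_1=0$. If $\zeta\not\equiv\one$, then $h_0=\bar u=0$. If $\zeta\equiv\one$, then $h_0=\bar u$, that is, $\bar hg=\bar u^2$.
\end{proof}

\begin{proposition}\label{prop:fourier}
Let $\xi$ be $\varepsilon$-balanced. Then $|\E\psi(\Phi(\xi))|\le e^{-c\sqrt n}$, unless $v=0$ and $(h,u)$ is zero or exceptional.
\end{proposition}
\begin{proof}
If $2h=0$, use Lemma \ref{lem:linearphase} and \eqref{eq:linear}. Otherwise, split $\xi=\eta+\theta$ according to $U$ and its complement. The cross term of $\Phi$ is $\theta^\T\bX_{2h}\eta$, so \eqref{eq:decouple} and Lemma \ref{lem:bilinear} apply.
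\end{proof}

\section{Comparison with the profinite model at finitely many ideals}\label{sec:compare}
In this section and the next, $\bM$ and $\zeta$ are as in Theorem \ref{thm:walk}. Let $\bM_j$ be the upper left $j\times j$ corner, $\varphi_j$ its characteristic polynomial, and $\zeta_{\le j}$ the corresponding part of $\zeta$. Permute the coordinates so that the first $|\sP|+1$ entries of $\zeta$ include one that is nonzero modulo $p$ for each $p\in\sP$, and an even entry if there is any. By Corollary \ref{cor:generic}, all $\bM_j$ with $j\ge n/2$ are then generic with respect to $\zeta_{\le j}$, except with probability $e^{-cn}$.

\subsection{Finding an invertible corner}
For a maximal ideal $(p,\beta)$ of degree $d$ with $p\mid m$, let $\kappa_j:=\dim_{\F_q}\ker(\bM_j-\lambda)$ and $\kappa_0:=0$.

\begin{lemma}\label{lem:corank}
We have $|\kappa_{j+1}-\kappa_j|\le1$ and $\PP(\kappa_{j+1}\ge\kappa_j\mid\bM_j)\le(1-\varepsilon)^{d\kappa_j}$. Moreover, $\E2^{\kappa_j}\le C$.
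\end{lemma}
\begin{proof}
Adding a row and a column raises the rank by $0$, $1$ or $2$. By symmetry, it rises by $2$ unless the new column $\xi\in\F_p^j$ is orthogonal to $\ker(\bM_j-\lambda)$. In that event $\xi$ is orthogonal to all Galois conjugates of this kernel, hence to $\ker\beta(\bM_j)\subseteq\F_p^j$. The latter has dimension $d\kappa_j$, so \eqref{eq:odlyzko} gives the probability bound. The last claim follows by induction from
\[
\E(2^{\kappa_{j+1}}\mid\bM_j)\le2^{\kappa_j}\bigl(\tfrac12+2(1-\varepsilon)^{\kappa_j}\bigr)\le\tfrac342^{\kappa_j}+C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:return}
Fix a monic $g$, an integer $K\ge1$ and $\omega>0$. There is $K'$ such that, for all large $n$, with probability at least $1-\omega$ some $j\in[n-K',n-K]$ has $g(\bM_j)$ invertible modulo $m$.
\end{lemma}
\begin{proof}
We may assume that $m$ is square-free. Let $\kappa_j^*$ be the maximum of $\kappa_j$ over the finitely many maximal ideals containing $(m,g)$. We need a time with $\kappa^*_j=0$.

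Condition on a generic $\bM_j$ with $j\ge n/2$ and on the next diagonal entry $a$. Let $\xi$ be the next column. Define $g_0$ and $g_1$, modulo each $p\mid m$, as the products of the irreducible factors $\beta$ of $g$ with $\kappa_j=0$ and with $\kappa_j>0$, respectively. For each $\beta$ of the second kind choose a nonzero $v_{p,\beta}\in\ker\beta(\bM_j)\subseteq\F_p^j$. For fixed $p$ these vectors are linearly independent. Consider the tuple consisting of
\[
a-x-\xi^\T(\bM_j-x)^{-1}\xi\in(\Z/m)[x]/(g_0)\qquad\text{and all}\qquad v_{p,\beta}^\T\xi\in\F_p .
\]
Up to constants, its nontrivial characters have phases \eqref{eq:phase} with $u=0$ and $(h,v)\ne0$. As $(h,0)$ is never exceptional, Proposition \ref{prop:fourier} shows that the tuple is asymptotically uniform. So with probability at least some $c_0=c_0(m,g)>0$, all its entries are units. Then every positive $\kappa_j$ decreases and every zero one stays zero.

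Call the step from $j$ to $j+1$ successful if $\kappa^*_{j+1}=\max(\kappa_j^*-1,0)$ or if $\bM_j$ is not generic. Given the past, this has probability at least $c_0$. By Lemma \ref{lem:corank}, choose $b$ with $\PP(\kappa_j^*>b)\le\omega/8$ for all $j$. Then choose $l$ with $(1-c_0^b)^l\le\omega/4$.

Consider $2l$ consecutive runs of $b$ steps, ending at time $n-K$. By Markov's inequality, at least $l$ of them start with $\kappa^*\le b$, except with probability $\omega/4$. The probability that there are $l$ such runs and the first $l$ all contain an unsuccessful step is at most $\omega/4$. Outside these events $\kappa^*$ reaches zero, provided all corners involved are generic. Take $K':=K+2lb$.
\end{proof}

\subsection{The law of the Schur complement}
Fix $g=\gamma^2$ with $\gamma$ monic, and let $\sO:=(\Z/m)[x]/(g)$. We speak of the \emph{exceptional case} if $m$ is even and $\zeta\equiv\one\bmod 2$. Let $\Gamma_r$ be the additive group of pairs $(\bS,z)$ with $\bS\in\sO^{r\times r}$ symmetric and $z\in\sO^r$. In the exceptional case we further require that
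\begin{equation}\label{eq:constraint}
\bS_{ii}'=z_i^2\quad\text{in }\sO/2\sO\qquad(1\le i\le r).
\end{equation}
The derivative in $x$ is well defined here, because $g'\equiv0\bmod2$.

Write $\bM=\bigl(\begin{smallmatrix}\bA&\bB\\\bB^\T&\bC\end{smallmatrix}\bigr)$ with $\bA=\bM_{n-r}$. If $g(\bA)$ is invertible, put
\begin{equation}\label{eq:schur}
\bS:=\bC-x-\bB^\T\bR\bB,\qquad z:=\zeta_{>n-r}-\bB^\T\bR\,\zeta_{\le n-r}.
\end{equation}
Block elimination gives an isomorphism $\coker(\bM-x)\otimes\sO\cong\coker\bS$ that sends $\zeta$ to $z$.

\begin{lemma}\label{lem:schur}
Fix $r$. Conditional on any generic $\bA$ with $g(\bA)$ invertible, the pair \eqref{eq:schur} is within total variation distance $|\Gamma_r|e^{-c\sqrt n}$ of the uniform law on $\Gamma_r$.
\end{lemma}
\begin{proof}
Let $b_i$ be the columns of $\bB$. We first make two observations about the exceptional case. Since $\bR'=\bR^2$, we have modulo $2$ that
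\[
\bS_{ii}'=1+(\bR b_i)^\T(\bR b_i)=(1+\one^\T\bR b_i)^2=z_i^2 ,
\]
so the pair lies in $\Gamma_r$.

Next, $\ell_h(\bS_{ii})+\ell_u(z_i)$ vanishes on $\Gamma_r$ for every exceptional $(h,u)$. Indeed, $\bar u=\gamma f$ and $\bar h=f^2$ for some $f\in\F_2[x]$. Writing $\bS_{ii}\equiv s_0^2+xs_1^2$, condition \eqref{eq:constraint} says that $s_1\equiv z_i$ modulo $(2,\gamma)$. Every Laurent series $F$ over $\F_2$ has $\res(F^2)=0$ and $\res(xF^2)=\res(F)$. Therefore
\[
\ell_h(\bS_{ii})+\ell_u(z_i)=\tfrac m2\res\bigl(f(s_1+z_i)/\gamma\bigr)=0 .
\]

In either case, now condition on $\bC$ and write a nontrivial character of $\Gamma_r$ as
\[
\psi\Bigl(\sum_{i\le j}\ell_{h_{ij}}(\bS_{ij})+\sum_i\ell_{u_i}(z_i)\Bigr).
\]
If $h_{ij}\ne0$ for some $i<j$, let $\eta$ be the part of $b_i$ on $U$ and $\theta$ the part of $b_j$ outside $U$. Condition on everything else. The cross term is $-\theta^\T\bX_{h_{ij}}\eta$, so \eqref{eq:decouple} and Lemma \ref{lem:bilinear} bound the mean by $e^{-c\sqrt n}$. Otherwise the mean factors over the columns. By the second observation, some $(h_{ii},u_i)$ is neither zero nor exceptional, and Proposition \ref{prop:fourier} bounds its factor. Fourier inversion concludes the proof.
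\end{proof}

\begin{theorem}\label{thm:compare}
Suppose that we are in the exceptional case for all $n$ or for none. Consider an isomorphism-invariant property of $\sO$-modules with a marked element. If its probability for $(\coker\bS,z)$, with $(\bS,z)$ uniform on $\Gamma_r$, converges as $r\to\infty$, then its probability for $(\coker(\bM-x)\otimes\sO,\zeta)$ converges to the same limit as $n\to\infty$.
\end{theorem}
\begin{proof}
Given $\omega>0$, choose $K$ so that the first probability is within $\omega$ of its limit for all $r\ge K$. Take $K'$ from Lemma \ref{lem:return}, and let $\tau$ be the first $j\in[n-K',n-K]$ with $g(\bM_j)$ invertible. Except with probability $\omega+o(1)$, it exists and $\bM_\tau$ is generic. The event $\tau=j$ depends only on $\bM_j$, so Lemma \ref{lem:schur} applies on it with $r=n-j$. The second probability is hence within $2\omega+o(1)$ of the limit.
\end{proof}

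\section{Ruling out maximal ideals of large degree}\label{sec:large}
We now take $m=p\in\sP$ and work over $\F_p$. Put $D_1:=\lfloor n^{1/6}\rfloor$. The goal is Theorem \ref{thm:tail}, which says that (W0) and (D0) rarely fail in large degree.

\subsection{Rephrasing using the last column}\label{sec:column}
For $n/2\le j<n$, write $\bM_{j+1}=\bigl(\begin{smallmatrix}\bA&\xi\\\xi^\T&a\end{smallmatrix}\bigr)$ and condition on $a$ and on a generic $\bA$. With $\bR=(\bA-x)^{-1}$ over $\F_p(x)$, put
\[
s:=a-x-\xi^\T\bR\xi=-\varphi_{j+1}/\varphi_j,\qquad z:=\zeta_{j+1}-\xi^\T\bR\,\zeta_{\le j}.
\]
Let $\beta\nmid\varphi_j$ be irreducible with root $\lambda$. For the matrix $\bM_{j+1}$, property (W0) fails at $(p,\beta)$ exactly when $s(\lambda)=z(\lambda)=0$, and (D0) fails exactly when $s(\lambda)=s'(\lambda)=0$. For $p=2$ we have $s'=(1+\xi^\T\bR\one)^2$, so the second event is the first one for $\zeta=\one$. Note that $\bA$ is also generic with respect to $\one$. It therefore suffices to study the zeros of $\Psi=\Psi_\xi$, where
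\[
\Psi=(s,z)\ \text{ with $p$ arbitrary},\qquad\text{or}\qquad\Psi=(s,s')\ \text{ with $p$ odd}.
\]

Take $g=\beta$ in the first case and $g=\beta^2$ in the second. The map $f\mapsto(f(\lambda),f'(\lambda))$ identifies $\F_p[x]/(\beta^2)$ with $\F_p(\lambda)^2$. By Section \ref{sec:resolvent}, each $\F_p$-linear form $\ell$ on $\F_p(\lambda)^2$ thus satisfies
\begin{equation}\label{eq:forms}
\ell(\Psi_\xi(\lambda))=\text{const}-\xi^\T\bX_h\xi-\xi^\T\bX_u\zeta_{\le j},
\end{equation}
where $(h,u)$ depends linearly and injectively on $\ell$. In the first case $h$ and $u$ describe $\ell$ on the two coordinates, and in the second $u=0$. The pair is never exceptional, since $\bar h\beta$ is not a square if $0\le\deg\bar h<\deg\beta$. For $d=\deg\beta\le D_1$, Proposition \ref{prop:fourier} and Fourier inversion hence give
\begin{equation}\label{eq:moderate}
\PP(s(\lambda)=0)\le p^{-d}+e^{-c\sqrt n},\qquad\PP(\Psi(\lambda)=0)\le p^{-2d}+e^{-c\sqrt n}.
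\end{equation}

The next lemma, whose probability is unconditional, handles the factors of $\varphi_{n-1}$.

\begin{lemma}\label{lem:common}
The probability that $\varphi_{n-1}$ and $\varphi_n$ share an irreducible factor of degree greater than $D$ is at most $Ce^{-cD}+C/n$.
\end{lemma}
\begin{proof}
We may assume that $\rho_d:=2(1-\varepsilon)^{d/2}\le1/2$ for $d>D$. Let $\beta$ be a common factor of degree $d$, and let $j\le n-2$ be the last time with $\kappa_j=0$. Then $\kappa_{j+1}=1$, and $\kappa$ stays positive during the remaining $r=n-j-1$ steps. At least half of those steps do not decrease $\kappa$. For fixed $j$ and $\beta$, Lemma \ref{lem:corank} bounds the probability of this, given $\bM_{j+1}$, by $2^r(1-\varepsilon)^{dr/2}=\rho_d^r$.

The expected number of common factors of degree $d$ is thus at most $\sum_{r=1}^{n-1}\rho_d^r\mu_{n-r-1}$. Here $\mu_j$ is the expected number of $\beta$ of degree $d$ that divide $\varphi_{j+1}$ but not $\varphi_j$. Always $\mu_j\le n$. If $d\le D_1$ and $j\ge n/2$, then $\mu_j\le2$ by \eqref{eq:moderate} and Corollary \ref{cor:generic}. The sum is hence at most $C\rho_d$ for $d\le D_1$, and at most $2n\rho_d$ for $d>D_1$. Now sum over $d>D$.
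\end{proof}

\subsection{A geometric sieve on the Boolean cube}
Let $k\ge2$. Let $V=V_1\times V_2$, where each $V_i$ is the space of functions $\{0,1\}^k\to\F_p$ of degree at most one, or the space of those of degree at most two. An element $F\in V\otimes\F_p[x]$ assigns to each $t\in\{0,1\}^k$ a pair of polynomials $F_t$. We write $\beta\mid F_t$ if $\beta$ divides both.

\begin{lemma}\label{lem:sieve}
Let $F\in V\otimes\F_p[x]$ be random, with all degrees in $x$ at most $b$. Let $\mathcal B$ be a set of monic irreducible polynomials. Suppose that
\begin{enumerate}
\item[(i)] with probability at least $1-\omega$, no $\beta\in\mathcal B$ divides $F_t$ for two different $t$;
\item[(ii)] for some fixed $\alpha\in\F_{p^k}$, the law of $F(\alpha)$ is within total variation distance $\omega$ of the uniform law on $V\otimes\F_{p^k}$.
\end{enumerate}
Then
\[
2^{-k}\sum_t\PP(\beta\mid F_t\text{ for some }\beta\in\mathcal B)\le2\omega+3(b+1)k^22^{-k/2}.
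\]
\end{lemma}
\begin{proof}
Let $v:=\dim V\le2k^2$ and $L:=\lceil v2^{k/2}\rceil\le3k^22^{k/2}$. Evaluation at $t$ gives two independent linear forms on $V$. Let $I_t$ be the ideal that they generate in the polynomial ring in the $v$ coordinates of $V$. The polynomials of degree at most $L$ form a space of dimension $\binom{L+v}v$, and membership of $I_t$ imposes $\binom{L+v-2}{v-2}$ linear conditions. The second number divided by the first is less than $v^2/L^2\le2^{-k}$. So there is a nonzero $P\in\bigcap_tI_t$ of degree at most $L$, which does not depend on $F$.

The polynomial $P(F)\in\F_p[x]$ has degree at most $bL$. Every $\beta$ that divides some $F_t$ divides $P(F)$, since $P\in I_t$. By (ii) and the Schwartz--Zippel lemma, $P(F)(\alpha)=0$ with probability at most $\omega+Lp^{-k}$. If $P(F)\ne0$ and the event in (i) holds, then distinct $t$ contribute distinct irreducible factors of $P(F)$. At most $bL$ of the $F_t$ then have a divisor in $\mathcal B$. The average is therefore at most $2\omega+(b+1)L2^{-k}$.
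\end{proof}

\subsection{Resampling the last column}
We return to Section \ref{sec:column} with $j=n-1$, keeping $a$ and the generic $\bA$ fixed. Let $\mathcal B$ consist of the monic irreducible $\beta\nmid\varphi_{n-1}$ of degree greater than $D_1$, and put $k:=\lceil6\log_2n\rceil$.

Take independent copies $\xi^{(0)},\xi^{(1)}$ of $\xi$. Independently, give each coordinate an independent uniform label in $\{1,\dots,k\}$. For $t\in\{0,1\}^k$, let $\xi^t$ agree with $\xi^{(t_i)}$ on the coordinates with label $i$. Each $\xi^t$ has the law of $\xi$ and is independent of the labels. Define
\[
F_t:=\varphi_{n-1}^2\Psi_{\xi^t}.
\]
These are pairs of polynomials of degree at most $2n$. Since $\xi^t$ is affine in $t$, we have $F\in V\otimes\F_p[x]$ for the following choice of $V$. For odd $p$, the components $s$ and $s'$ get degree two and $z$ gets degree one. For $p=2$, both $s$ and $z$ get degree one, because $\xi^\T\bR\xi=\sum_l\bR_{ll}\xi_l$.

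\begin{lemma}\label{lem:separate}
Condition \textup{(i)} of Lemma \ref{lem:sieve} holds with $\omega=1/n$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a root of some $\beta\in\mathcal B$, and let $w$ be either $\zeta_{\le n-1}$ or a nonzero sparse vector. By genericity, $h\mapsto\beta(\bA)^{-1}h(\bA)w$ is injective on polynomials of degree less than $D_1$. By \eqref{eq:resolvent}, the coordinates of $\bR(\lambda)w$ therefore span an $\F_p$-space of dimension at least $D_1$.

Fix $t\ne t'$ and condition on $\xi^t$. At most $n$ elements $\beta\in\mathcal B$ divide $F_t$, as they divide the characteristic polynomial of the matrix with last column $\xi^t$. Fix one of them. The vector $\xi^{t'}$ arises from $\xi^t$ by resampling each coordinate independently with probability at least $1/k$. It is thus conditionally $(\varepsilon/k)$-balanced.

If $\Psi=(s,z)$, then \eqref{eq:odlyzko} shows that $z(\lambda)$ vanishes at $\xi^{t'}$ with probability at most $(1-\varepsilon/k)^{D_1}$. If $\Psi=(s,s')$, split $\xi^{t'}=\eta+\theta$ into its first $\lfloor D_1/2\rfloor$ coordinates and the rest. When $\tilde\eta\ne0$, the remaining coordinates of $\bR(\lambda)\tilde\eta$ span a space of dimension at least $D_1/2$. As $p$ is odd, \eqref{eq:decouple} and \eqref{eq:odlyzko} give
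\[
\PP(s(\lambda)=0)^4\le\PP(\tilde\theta^\T\bR(\lambda)\tilde\eta=0)\le2(1-\varepsilon/k)^{\lfloor D_1/2\rfloor}.
\]
A union bound over $t,t',\beta$ gives failure probability at most $C4^kne^{-cD_1/k}\le1/n$.
\end{proof}

\begin{lemma}\label{lem:dense}
Condition \textup{(ii)} of Lemma \ref{lem:sieve} holds with $\omega=1/n$.
\end{lemma}
\begin{proof}
There are more than $n$ monic irreducible polynomials of degree $k$. Let $\alpha$ be a root of one that does not divide $\varphi_{n-1}$. The nonzero factor $\varphi_{n-1}(\alpha)^2$ may be ignored. The group $V\otimes\F_{p^k}$ has at most $p^{2k^3}$ elements, so it suffices to bound the mean of each nontrivial character by $Ce^{-c\sqrt n/k}$. Write its value as $\psi(\sum_t\ell_t(\Psi_{\xi^t}(\alpha)))$, and let $(h_t,u_t)$ correspond to $\ell_t$ as in \eqref{eq:forms}.

First suppose that $p$ is odd and that $h:=\sum_{t:\,t_i=\sigma,\,t_{i'}=\sigma'}h_t\ne0$ for some $i\ne i'$ and bits $\sigma,\sigma'$. Let $\eta$ be the part of $\xi^{(\sigma)}$ on the coordinates in $U$ with label $i$. Let $\theta$ be the part of $\xi^{(\sigma')}$ on the coordinates outside $U$ with label $i'$. Given the labels and all other variables, the cross term of the phase is $-\theta^\T\bX_{2h}\eta$. By \eqref{eq:decouple} and Jensen's inequality, the fourth power of the modulus of the mean is at most $\E\psi(-\tilde\theta^\T\bX_{2h}\tilde\eta)$, with the labels now averaged as well. After this averaging, $\tilde\eta$ and $\tilde\theta$ are independent and $(\varepsilon/k)$-balanced on $U$ and on its complement. Lemma \ref{lem:bilinear} gives the bound.

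Now suppose that we are not in this situation. The indicators of the sets $\{t_i=\sigma,\,t_{i'}=\sigma'\}$ span the functions of degree at most two. For odd $p$ the character is thus trivial on the factors of $V$ of degree two, and we may take all $h_t=0$. For $p=2$ there are no such factors. In both cases $2h_t=0$ for all $t$, so the phase is affine in $(\xi^{(0)},\xi^{(1)})$.

The character is nontrivial on a factor of degree one. Hence $\ell:=\sum_{t:\,t_i=\sigma}\ell_t\ne0$ for some $i$ and $\sigma$. By \eqref{eq:forms} and Lemma \ref{lem:linearphase}, we have $\ell(\Psi_\xi(\alpha))=\text{const}-w^\T\xi$ with $w$ not sparse. Whenever coordinate $l$ has label $i$, the coefficient of $\xi^{(\sigma)}_l$ in the phase is $-w_l$. Applying \eqref{eq:linear} and averaging over the labels bounds the mean by $(1-c/k)^{\wt(w)}\le e^{-c\sqrt n/k}$.
\end{proof}

\begin{theorem}\label{thm:tail}
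For $p\in\sP$, the probability that $(\coker(\bM-x),\zeta)$ violates \textup{(W0)} or \textup{(D0)} at some $(p,\beta)$ of degree greater than $D$ is at most $Ce^{-cD}+C/n$.
\end{theorem}
\begin{proof}
A violation implies $\beta\mid\varphi_n$, so Lemma \ref{lem:common} handles all $\beta\mid\varphi_{n-1}$. For the others we may assume that $\bA=\bM_{n-1}$ is generic, and we bound the probability of a zero of $\Psi$. By \eqref{eq:moderate}, degrees up to $D_1$ contribute at most
\[
\sum_{D<d\le D_1}p^d\bigl(p^{-2d}+e^{-c\sqrt n}\bigr)\le Cp^{-D}+1/n .
\]
For larger degrees, apply Lemma \ref{lem:sieve} using Lemmas \ref{lem:separate} and \ref{lem:dense}. Every term of its average is the probability that $\Psi_\xi$ vanishes at a root of some $\beta\in\mathcal B$. This probability is therefore at most $2/n+3(2n+1)k^2n^{-3}\le C/n$.
\end{proof}

\section{Computation of the satisfaction frequencies}\label{sec:proofs}
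\subsection{Regarding the all-ones vector}
\begin{lemma}\label{lem:exceptional}
Let $(\bS,z)$ be uniform over $\Z[x]/(4,\beta^4)$, with $\bS$ symmetric of size $r$, and let $\fm=(2,\beta)$. Conditioning on \eqref{eq:constraint} does not change the probability of \textup{(W0)}. If $\deg\beta=1$, it multiplies the probability of \textup{(W1)} by $2/3$.
\end{lemma}
\begin{proof}
Under \eqref{eq:constraint}, the vector $z$ and the off-diagonal entries remain uniform. Given these, each $\bS_{ii}-xz_i^2$ is independent and uniform among the elements with zero derivative modulo $2$. Those elements include all squares, and squaring is surjective on $\F_q$. So $(\bS,z)$ is uniform modulo $\fm$ in both ensembles, which proves the first claim.

Let $\deg\beta=1$. Then $\fm/\fm^2$ has the $\F_2$-basis $2,\beta$. Modulo $\fm^2$, the constrained ensemble has $\bS_{ii}=\sigma_i+\bar z_i\beta$, with $\sigma_i\in\Z/4$ independent and uniform. Bars denote reduction modulo $\fm$.

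Condition on $[\bar\bS,\bar z]$, which must have rank $r-1$ for (W1) to hold. Let $y$ span its left kernel. By symmetry, the right kernel has a basis of the form $(y,0),(y',t)$. Lift these vectors to have entries in $\{0,1\}$. Eliminating an invertible block of size $r-1$ shows that $\coker[\bS,z]$ is the quotient of the ring by two elements of $\fm$, which modulo $\fm^2$ are
\[
f_1=y^\T\bS y\qquad\text{and}\qquad f_2=y^\T(\bS y'+tz).
\]
Thus (W1) holds if and only if $f_1,f_2$ are linearly independent in $\fm/\fm^2$.

Since $2\fm\subseteq\fm^2$, the class $f_1$ is determined by the diagonal of $\bS$. Given the diagonal, $f_2$ is uniform on $\fm/\fm^2$ in both ensembles. If $t=1$, this follows from the randomness of $z$. If $t=0$, then $y$ and $y'$ are independent modulo $2$, so some off-diagonal entry has an odd coefficient $y_iy_j'+y_jy_i'$. Hence (W1) has conditional probability $\frac12\PP(f_1\ne0)$.

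Without the constraint, $f_1$ is uniform on $\fm/\fm^2$, so $\PP(f_1\ne0)=3/4$. With the constraint, its coefficient of $\beta$ is $y^\T\bar z=0$. It is then uniform on $\{0,2\}$, and $\PP(f_1\ne0)=1/2$.
\end{proof}

\subsection{Regarding finitely many primes}
\begin{proof}[Proof of Theorems \ref{thm:walk} and \ref{thm:disc}]
For Theorem \ref{thm:disc}, take $\zeta=(1,0,\dots,0)^\T$. Fix $D\ge1$ and impose the conditions of Proposition \ref{prop:rephrase} only at ideals of degree at most $D$. By Theorem \ref{thm:tail}, this changes the probability by at most $Ce^{-cD}+o(1)$.

Let $m:=\prod_{p\in\sP}p^2$, and let $\gamma\equiv\prod_{\deg\beta\le D}\beta^2$ modulo each $p^2$. Then $\sO=(\Z/m)[x]/(\gamma^2)$ is the product of the rings $\Z[x]/(p^2,\beta^4)$ with $p\in\sP$ and $\deg\beta\le D$. The truncated event is thus a property of $(\coker(\bM-x)\otimes\sO,\zeta)$. The group $\Gamma_r$ is a product over these rings, so the components of a uniform element are independent.

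Outside the exceptional case, Theorem \ref{thm:compare} and Proposition \ref{prop:haar} show that the truncated probability converges to a product over $p\in\sP$. There are $p$ ideals of degree one above $p$. The factor at $p$ is therefore $\prod_{\deg\beta\le D}\pi_{p^{\deg\beta}}$ multiplied by
\[
1+\frac{1-p^{-2}}p,\qquad1,\qquad\text{or}\qquad1+\frac{p-1}{p(p+1)},
\]
for the events $p^2\nmid\det\bW$, $p\nmid\Delta_\bM$ and $p^2\nmid\Delta_\bM$, respectively. As $D\to\infty$, the product over $\beta$ tends to $(1-1/p)Z_p$. The three factors then tend to $w_p$, $d_{p,1}$ and $d_{p,2}$.

In the exceptional case only the factor at $2$ changes. By Lemma \ref{lem:exceptional}, its limit is $\frac12Z_2(1+\frac23\cdot\frac38)=\frac58Z_2$.
\end{proof}

\subsection{Regarding all primes}
For Theorem \ref{thm:global} we need a bound that is uniform in both $p$ and $n$. Implied constants in this subsection are absolute unless indicated.

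\begin{lemma}\label{lem:uniform}
Let $p$ be odd. If the symmetric matrix $\bM$ and the vector $\zeta$ are independent and uniform modulo $p^2$, then $\PP(p^2\mid\det\bW)=O(p^{-2})$.
\end{lemma}
\begin{proof}
Suppose first that $p^2\mid\det\bW$ and that $\bW$ has corank one modulo $p$. Then its left kernel modulo $p^2$ is an $\bM$-invariant cyclic subgroup of order $p^2$ that is orthogonal to $\zeta$. There are at most $p^{2n}/(p^2-p)$ cyclic subgroups of that order, and each has these properties with probability $p^{-2(n-1)}p^{-2}$. This case contributes $O(p^{-2})$.

Corank $d\ge2$ gives an $\bM$-invariant subspace $E\subseteq\F_p^n$ of dimension $d$ that is orthogonal to $\zeta$. Orthogonality has probability $p^{-d}$. It suffices to show that the expected number of invariant subspaces of dimension $d$ is $O(1)$.

Let $r:=\dim(E\cap E^\perp)$. Invariance means that the bilinear form $\bM$ vanishes on $E\times E^\perp$, which has probability $p^{-d(n-d)+\binom r2}$. A nondegenerate quadratic space of dimension $l\ge2$ has at most $p^{l-1}(1+p^{1-l/2})$ isotropic vectors. Choosing bases one vector at a time and dividing by $|\mathrm{GL}_r(\F_p)|$, we find $O(p^{r(n-r)-\binom{r+1}2})$ choices for the totally isotropic space $E\cap E^\perp$. Each extends to $E$ in $O(p^{(d-r)(n-d-r)})$ ways. So there are $O(p^{d(n-d)-\binom{r+1}2})$ subspaces with a given $r$, and the expectation is $\sum_rO(p^{-r})=O(1)$.
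\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We begin with an observation for $p\nmid\Delta_\bM$. Then $\Z_p^n$ is free of rank one over $\Z_p[x]/(\varphi_\bM)$, a product of at most $n$ discrete valuation rings. If $p^2\mid\det\bW$, then $\zeta$ lies in an ideal of index at least $p^2$ that is a product of at most two maximal ideals. There are at most $2n^2$ such ideals.

\emph{The inner limit.} Fix $\bM$. We claim that the limit as $T\to\infty$ is the probability that $p^2\nmid\det\bW$ for all $p$ when $\zeta$ is Haar distributed on $\prod_p\Z_p^n$. If $\Delta_\bM=0$, then $\bM$ has an eigenspace of dimension at least two, so $\det\bW$ vanishes identically and the claim is clear.

Otherwise $K:=\Q[x]/(\varphi_\bM)$ is a product of number fields $K_i$, say of degrees $n_i$. Identify $\Z^n$ with a $\Z[x]$-submodule of finite index in the maximal order of $K$. Then $\det\bW\ne0$ exactly when all components of $\zeta$ are nonzero, which excludes $O_\bM(T^{n-1})$ points of the box. Nonzero elements of an ideal $\mathfrak a_i$ of $K_i$ have length $\gg_\bM(\mathrm N\mathfrak a_i)^{1/n_i}$. By packing balls, an ideal $\mathfrak a=\prod_i\mathfrak a_i$ contains $O_\bM(T^n/\mathrm N\mathfrak a)$ of the remaining points. The observation now shows, for large $P$, that only $O_\bM(T^n/P)$ of them have $p^2\mid\det\bW$ for some $p>P$. The claim follows from the Chinese remainder theorem.

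From now on $\zeta$ is Haar distributed. The matrix $\bM$ is balanced with $\varepsilon=1/3$ for every $\sP$, so Theorem \ref{thm:walk} treats the primes $p\le P$ for any fixed $P\ge2$. It remains to prove that
\begin{equation}\label{eq:primetail}
\PP(p^2\mid\det\bW\text{ for some }p>P)=O(1/P)+o(1).
\end{equation}
Put $Q:=H^{1/4}\ge n^5$.

\emph{Primes up to $Q$.} Modulo $p^2$, the matrix $\bM$ is within total variation distance $n^2p^2/H$ of uniform. By Lemma \ref{lem:uniform}, the primes $P<p\le Q$ contribute $O(1/P)+n^2/Q$.

\emph{Primes above $Q$.} Call a matrix cyclic modulo $p$ if all its eigenspaces over $\overline\F_p$ have dimension one. We use Ekedahl's argument to show that $\bM$ is likely to be cyclic modulo all $p>Q$.

If it is not cyclic modulo $p$, then there is $j$ such that $\bM_j$ is cyclic and $\bM_{j+1}=\bigl(\begin{smallmatrix}\bM_j&\xi\\\xi^\T&a\end{smallmatrix}\bigr)$ is not. For some eigenvalue $\lambda$ of $\bM_j$, the matrices $\bM_j-\lambda$ and $\bM_{j+1}-\lambda$ then have equal rank. This means that $\xi=(\bM_j-\lambda)y$ and $a=\lambda+y^\T\xi$ for some $y$, where $y^\T\xi$ does not depend on the choice of $y$. So $p$ divides the determinant of the walk matrix of $(\bM_j,\xi)$, and $a$ lies in one of at most $n$ residue classes determined by $(\bM_j,\xi)$.

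That determinant is a nonzero polynomial of degree at most $n^2$ in the entries of $\bM_j$ and $\xi$. It vanishes with probability at most $n^2/H$. Otherwise it has $O(n^2)$ prime factors above $Q$, since its absolute value is at most $(nH)^{n^2}$. For each of them, the condition on $a$ has probability at most $2n/Q$. Summing over $j$, we find that $\bM$ is cyclic modulo all $p>Q$ except with probability $O(n^4/Q)=o(1)$.

In the same way, with probability $1-o(1)$ the discriminant is nonzero and has $O(n^2)$ prime factors above $Q$. Fix a matrix with all these properties. For each such factor, cyclicity gives $\F_p^n\cong\F_p[x]/(\varphi_\bM)$, and hence $\PP(p\mid\det\bW)\le n/p$. For every other $p>Q$, the initial observation gives $\PP(p^2\mid\det\bW)\le2n^2/p^2$. The total is $O(n^3/Q)=o(1)$, which proves \eqref{eq:primetail}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
At every finite set of primes, the profinite model of \cite{LVW} gives the correct frequencies for balanced integer matrices. The only correction is the identity \eqref{eq:constraint} for vectors congruent to $\one$ modulo $2$. The remaining conjectures for $\{0,1\}$-matrices are now equivalent to
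\[
\lim_{P\to\infty}\limsup_{n\to\infty}\PP\bigl(\text{the condition holds at all }p\le P\text{ but fails at some }p>P\bigr)=0 .
\]
Our sieve does not give this. It detects a square factor in $\F_p[x]$ as a common zero of a polynomial and its derivative, and we have no substitute for the derivative over $\Z$.

Simple graphs at the prime $2$ are also not covered. Their diagonal vanishes, so they are not generic, and further identities must be imposed on the Schur complement. Determining the resulting ensemble would be a step toward the factor at $2$ in the frequency of Wang's condition \cite{Wang}, whose factors at odd primes are given by Theorem \ref{thm:walk}.

\end{document}
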